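# Mokhov's canonical form from one variation formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Mokhov's canonical form for a possibly degenerate Mokhov–Ferapontov bracket compatible with a constant bracket. We absorb the nonlocal term into a matrix coefficient, where it is a multiple of the identity. Compatibility involves only the skew part of that matrix, so the nonlocality drops out. The classification of Poisson brackets on which the original proof rests is not needed.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be a simply connected domain, for example a coordinate ball. Let $(\eta^{ij})$ be a constant nondegenerate symmetric matrix of any signature. Write $D=d/dx$, $\partial_k=\partial/\partial u^k$ and $\partial^i=\eta^{is}\partial_s$. Repeated indices are summed. Consider the bracket

$$
\{F_1,F_2\}=\int\frac{\delta F_1}{\delta u^i}\,P^{ij}\,\frac{\delta F_2}{\delta u^j}\,dx,
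\qquad
P^{ij}=g^{ij}(u)D+b^{ij}_k(u)u^k_x+Ku^i_xD^{-1}u^j_x. \tag{1}
$$

Here $g^{ij}$ and $b^{ij}_k$ are smooth on $\Omega$, and $K$ is any constant. Nothing is assumed about the rank of $g$. Two Poisson brackets are *compatible* if all their linear combinations are Poisson.

**Theorem 1** (Mokhov [1, Theorem 3.1]). *A Poisson bracket of the form (1) is compatible with the constant bracket defined by $\eta^{ij}D$ if and only if there are smooth functions $H^1,\dots,H^N$ on $\Omega$ such that*

$$
g^{ij}=\partial^iH^j+\partial^jH^i-Ku^iu^j,
\qquad
b^{ij}_k=\partial^i\partial_kH^j-K\delta^i_ku^j. \tag{2}
$$

### Earlier proofs

The case $K=0$ is due to Dubrovin [2], for flat pencils of metrics, and to Mokhov [3].

For general $K$, the simplest proof I know of is the one in [1]. It quotes from [4] five relations, three of them nonlinear, that characterize all Poisson brackets of the form (1), including degenerate ones. It substitutes $g+\lambda\eta$ into them, extracts two linear conditions, and integrates these. Most of the work lies in the quoted relations, which require expanding and reducing the full nonlocal Jacobi identity.

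The same kind of calculation underlies the constant-curvature criterion of Mokhov and Ferapontov [5] and the extension of Theorem 1 to Ferapontov brackets [6]. Detailed accounts of it for nondegenerate metrics are given in [7, 8].

There are also general cohomological methods. Sergyeyev [9] represents compatible weakly nonlocal operators as Lie derivatives, under technical assumptions, using nonlocal symplectic operators and a variational homotopy formula. Liu and Zhang [10] develop a Schouten calculus of quasi-local multivectors and compute the associated cohomology.

### What is new

The contribution is the proof. It replaces the classification in [4] by one formula, (6), obtained by a single integration by parts. The Jacobi identity of $P$ is never expanded, no nonlinear relation or curvature appears, and no nonlocal terms have to be reduced to a normal form. Beyond calculus, we use only the Poincaré lemma for 1-forms. Section 4 shows that the same formula also gives Mokhov's nonlinear equations for the $H^j$ in a few lines.

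The two preliminary facts in Section 2 are standard (see [11, §7.1] and [7, 8]), and we include their proofs. The conditions (8) below are equivalent to Mokhov's two linear conditions, and our last step is a shortened form of his integration.

## 2. Preliminaries

Fix $o\in\Omega$. A *field* is a smooth map $u:\mathbb R\to\Omega$ equal to $o$ for large $|x|$. A *test function* is a smooth compactly supported map $\mathbb R\to\mathbb R^N$. Local functionals are integrals of smooth densities in $x,u,u_x,\dots,u^{(m)}$ that vanish for large $|x|$. The remark at the end of Section 3 covers the other usual choices. As usual,

$$
D^{-1}=\tfrac12\Big(\int_{-\infty}^x-\int_x^{\infty}\Big),
$$

which is skew-adjoint. A prime denotes $D$, and we omit $dx$.

We identify vectors with covectors by $\eta$, write $p\cdot q$ for the $\eta$-product, and write $*$ for the $\eta$-adjoint of a matrix. The constant operator is then simply $D$. Put $b^{ij}=b^{ij}_k\,du^k$.

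**Skew-symmetry.** The nonlocal term of $P$ is skew-adjoint, so the sum of $P$ and its adjoint is

$$
(g^{ij}-g^{ji})D+(b^{ij}_k+b^{ji}_k-\partial_kg^{ji})u^k_x .
$$

Hence (1) is skew-symmetric exactly when

$$
g^{ij}=g^{ji},\qquad dg^{ij}=b^{ij}+b^{ji}. \tag{3}
$$

We assume this from now on.

**The Jacobi identity.** For fixed test functions $p,q$, consider the functional of $u$

$$
\omega(p,q)=\int p\cdot Pq .
$$

Let $\partial_v$ denote the derivative with respect to $u$ in the direction of a test function $v$.

Let $F_1,F_2,F_3$ have variational derivatives $p,q,r$ at a given field, and use the bracket of $Q=P+\lambda D$. At that field, bracketing with $F_3$ means differentiating along $Qr$. The product rule and skew-symmetry give

$$
\{\{F_1,F_2\},F_3\}=\partial_{Qr}\,\omega(p,q)+\delta^2F_1(Qr,Qq)-\delta^2F_2(Qr,Qp).
$$

The second variations $\delta^2F_a$ are symmetric, so they cancel in the cyclic sum. The Jacobi expression of $P+\lambda D$ is therefore

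$$
\sum_{\rm cyc}\partial_{Pr}\,\omega(p,q)+\lambda J(p,q,r),
\qquad
J(p,q,r)=\sum_{\rm cyc}\partial_{r'}\,\omega(p,q), \tag{4}
$$

where the sums run over cyclic permutations of $p,q,r$. Every triple of test functions occurs, since we may take linear functionals. Thus *a Poisson bracket (1) is compatible with $D$ if and only if $J\equiv0$.*

## 3. Proof of Theorem 1

Define matrices $G$ and $B^j$ by $(Gp)^i=g^{ij}p_j$ and $(B^jv)^i=b^{ij}(v)$. Then

$$
Pp=Gp'+W_pu',
\qquad
W_p=p_jB^j+K\,D^{-1}(p\cdot u')\,\mathrm{Id}. \tag{5}
$$

The nonlocal part of $W_p$ is a scalar matrix. Define also the 1-forms

$$
\theta^{ij}=b^{ij}+Ku^j\,du^i .
$$

### Step 1. The variation formula

We claim that

$$
\boxed{\ \partial_v\,\omega(p,q)=\int\Big[\,q'\cdot W_pv-p'\cdot W_qv+p_iq_j\,d\theta^{ij}(v,u')\Big].\ } \tag{6}
$$

The local part of $\omega(p,q)$ is $\int[p_iq_j'\,g^{ij}+p_iq_j\,b^{ij}(u')]$. We have

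$$
\partial_vg^{ij}=b^{ij}(v)+b^{ji}(v),
\qquad
\partial_v\big(b^{ij}(u')\big)=\big(b^{ij}(v)\big)'+db^{ij}(v,u'),
$$

by (3) and by the definition of the exterior derivative, respectively. After integration by parts, the terms $p_iq_j'\,b^{ij}(v)$ cancel. The variation of the local part is thus

$$
\int\Big[\,q'\cdot(p_jB^j)v-p'\cdot(q_jB^j)v+p_iq_j\,db^{ij}(v,u')\Big].
$$

The nonlocal part is $K\int(p\cdot u')\,D^{-1}(q\cdot u')$. Put $\varphi=D^{-1}(p\cdot u')$ and $\psi=D^{-1}(q\cdot u')$. Since $D^{-1}$ is skew-adjoint, the variation of this part is

$$
K\int(\psi p-\varphi q)\cdot v'
=K\int\Big[\varphi\,q'\cdot v-\psi\,p'\cdot v+(p\cdot u')(q\cdot v)-(q\cdot u')(p\cdot v)\Big].
$$

The last two terms in the bracket equal $p_iq_j\,(du^j\wedge du^i)(v,u')$. Adding the two parts gives (6).

### Step 2. Compatibility

Put $v=r'$ in (6) and sum cyclically. The terms containing $W_p$ combine to $q'\cdot(W_p-W_p^*)r'$. A scalar matrix has no skew part, so the nonlocality disappears:

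$$
J(p,q,r)=\sum_{\rm cyc}\int\Big[\,p_j\;q'\cdot S^jr'+p_iq_j\,T^{ij}(r',u')\Big], \tag{7}
$$

with $S^j=B^j-(B^j)^*$ and $T^{ij}=d\theta^{ij}$.

*For any smooth matrices $S^j(u)$ and bilinear forms $T^{ij}(u)$, the right side of (7) vanishes identically if and only if all $S^j$ and $T^{ij}$ vanish.* The "if" part is clear. For the converse, let $r$ range over test functions supported in $(0,1)$.

* Take $p$ and $q$ constant on $(0,1)$. Only $\int p_iq_jT^{ij}(r',u')$ survives, so the covector $p_iq_jT^{ij}(\,\cdot\,,u')$ is constant on $(0,1)$. A field can have $u'=0$ at one point and any value and velocity at another. Hence $T^{ij}=0$.
* Now take only $p$ constant on $(0,1)$. Only $\int p_j\,q'\cdot S^jr'$ survives, so $p_j(S^j)^*q'$ is constant on $(0,1)$. Since $q'$ can vanish at one point and be arbitrary at another, $S^j=0$.

Compatibility is therefore equivalent to

$$
d\theta^{ij}=0\quad\text{and}\quad B^j=(B^j)^*\qquad\text{for all } i,j. \tag{8}
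$$

### Step 3. Integration

If (2) holds, then $\theta^{ij}=d(\partial^iH^j)$, and $B^j$ is a Hessian minus a scalar matrix. So (8) holds.

Conversely, assume (8). By the Poincaré lemma, $\theta^{ij}=d\Phi^{ij}$. Choose the constants of integration so that $\Phi^{ij}=\tfrac12(g^{ij}+Ku^iu^j)$ at $o$.

For fixed $j$, the vector field with components $\Phi^{ij}$ has Jacobian matrix $B^j+Ku^j\,\mathrm{Id}$. This matrix is self-adjoint, so the vector field is a gradient: $\Phi^{ij}=\partial^iH^j$. The equation $\theta^{ij}=d\Phi^{ij}$ is now the second formula in (2).

By (3), the functions $g^{ij}+Ku^iu^j$ and $\Phi^{ij}+\Phi^{ji}$ both have differential $\theta^{ij}+\theta^{ji}$, and they agree at $o$. They are therefore equal, which is the first formula in (2). $\qquad\blacksquare$

**Remark on conventions.** Necessity used only linear functionals with compactly supported coefficients. This is the Jacobi identity for $\{u^i(x),u^j(y)\}$ in the sense of distributions.

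Sufficiency also holds if we admit $x$-independent densities, normalized to vanish at the constant field $o$. Each of $p,q,r$ then equals a single constant for large $|x|$. The directions $r'$ and $Pr$ still have compact support, so (4), (6) and (7) are unchanged. Compact support may also be replaced by rapid decay.

Simple connectedness was used only in Step 3. On an arbitrary domain, compatibility is equivalent to (8), and hence to (2) holding near every point.

## 4. The nonlinear equations from the same formula

This section is not needed for Theorem 1. Let $C^j=(\partial^i\partial_kH^j)_{i,k}$ be the Hessian operator of $H^j$.

**Theorem 2** (Mokhov [1, Theorem 4.1]). *For arbitrary smooth functions $H^j$, the bracket (1) with coefficients (2) is Poisson if and only if*

$$
[C^i,C^j]=0\quad\text{and}\quad[C^j,G]=0\qquad\text{for all } i,j.
$$

Written in components, these are the two systems of equations in [1, Theorem 4.1].

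*Proof.* The coefficients (2) satisfy (3) and (8). Thus $G$ and all $W_p$ are self-adjoint, and $d\theta^{ij}=0$. By (4), (5) and (6), the Jacobi expression of $P$ is

$$
\sum_{\rm cyc}\int(W_pq'-W_qp')\cdot(Gr'+W_ru')
=\sum_{\rm cyc}\int\Big(q'\cdot[W_p,G]\,r'-r'\cdot[W_p,W_q]\,u'\Big),
$$

where the equality is a cyclic relabelling of terms. The matrix $W_p$ differs from $p_jC^j$ by a scalar matrix, which does not affect commutators. So this expression has the form (7), with

$$
S^j=[C^j,G],\qquad T^{ij}(v,w)=-v\cdot[C^i,C^j]\,w .
$$

By the criterion in Step 2, it vanishes identically exactly when these commutators vanish. $\qquad\blacksquare$
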